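# Uniqueness sets in elastic and acoustic thermoacoustic tomography

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all detector surfaces that fail to give uniqueness in thermoacoustic tomography in a homogeneous isotropic elastic medium in $\mathbb R^3$. The displacement on any piece of surface, however small, determines a compactly supported source, unless the piece lies in a plane or in one of an explicit countable family of unions of circular cones. This proves the elastic counterpart of the Agranovsky–Quinto conjecture in a sharp form. We also prove the acoustic conjecture in every dimension for nonsingular algebraic hypersurfaces and for centrally symmetric sets. In the plane we replace compact support by exponential decay.

## 1. Results

The first question of thermoacoustic tomography is which sets of detectors determine the source. For elastic media, Tittelfitz [Ti] and Katsnelson and Nguyen [KN] reconstruct the source, with variable Lamé parameters, from data on a closed surface surrounding it. We consider arbitrary surfaces in homogeneous media.

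### The acoustic problem and previous work

For a function $f$ on $\mathbb R^n$, $n\ge2$, let $Z(f)$ be the set of $x$ such that $f$ has mean zero on every sphere centred at $x$. Equivalently, the solution of $u_{tt}=\Delta u$ with Cauchy data $(f,0)$ vanishes at $x$ for all time. A *harmonic cone* is a translate of the zero set of a nonzero homogeneous harmonic polynomial.

**Conjecture** (Agranovsky–Quinto [AQ1], 1996). *If $f\neq0$ has compact support, then $Z(f)$ lies in the union of a harmonic cone and an algebraic set of dimension at most $n-2$.*

The best previous results are the following; see [Ag, KK] for surveys.

* The conjecture holds for $n=2$ [AQ1]. The proof depends on compact support, as stressed in [KK, §3.1].
* It holds for distributions with finite support [AQ2], and for supports that are unions of disjoint balls (see [Ag, §4]).
* A cone contained in $Z(f)$ lies in a harmonic cone [AVZ].
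* $Z(f)$ contains no boundary of a bounded domain [AQ1, ABK], and obeys further geometric restrictions [AK].
* In $\mathbb R^3$, an irreducible real-analytically ruled surface without parallel rulings that lies in $Z(f)$ is a cone [Ag].

I know of no previous classification for elastic waves.

### The elastic problem

Let $\mu>0$ and $\lambda+\mu>0$ be constants, and let
$$u_{tt}=\Delta^*u:=\mu\Delta u+(\lambda+\mu)\nabla\operatorname{div}u,\qquad u(0)=f,\quad u_t(0)=0$$
in $\mathbb R^3$. Put $Z_{\rm el}(f)=\{x:u(t,x)=0\text{ for all }t\ge0\}$. With $L_l$ the Legendre polynomial, define
$$C_l=\{x:\ |x|^{l-1}L_l'(x_3/|x|)=0\},\qquad l\ge2 .$$
The defining function is a polynomial. Thus $C_2$ is a plane and $C_3$ is the cone $5x_3^2=|x|^2$. In general, $C_l$ is a union of coaxial circular cones, together with the plane $x_3=0$ when $l$ is even.

**Theorem 1.** *Let $0\ne f\in C_c^\infty(\mathbb R^3;\mathbb R^3)$. Then $Z_{\rm el}(f)=S\cup V$, where $V$ is algebraic of dimension at most $1$, and one of the following holds:*

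* *$S$ is empty;*
* *$\operatorname{div}f=0$, and a rigid motion maps $S$ into some $C_l$.*

*Conversely, each $C_l$ lies in $Z_{\rm el}(f)$ for some such $f$.*

*Hence the displacement on a surface $\Sigma$ determines every compactly supported source if and only if no rigid motion maps $\Sigma$ into any $C_l$.*

Here a surface is any nonempty topological $2$-manifold in $\mathbb R^3$. The last assertion follows from the others because $\Sigma\setminus V$ is dense in $\Sigma$. Distributional sources reduce to smooth ones by convolving $u$ in time with even test functions.

### New acoustic results

Call a real polynomial *admissible* if it is a product of pairwise non-proportional irreducible real polynomials, each of which changes sign. The hypersurface part of a real algebraic set is the zero set of such a polynomial.

**Theorem 2.** *Let $0\neq f\in C_c(\mathbb R^n)$, and let $c$ be the centre of the smallest ball containing $\operatorname{supp}f$. Let $P$ be irreducible and admissible, with $\{P=0\}\subset Z(f)$. Then $P(c)=0$. If $\deg P\geq2$, then also $\nabla P(c)=0$.*

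So all hypersurface components of $Z(f)$ pass through one point, and each is a hyperplane or is singular there. In particular, the conjecture holds for nonsingular algebraic hypersurfaces. Any $(n-1)$-dimensional piece of an irreducible non-flat hypersurface determines all sources supported in a convex set free of its singular points.

Say that a continuous function $f$ *decays exponentially* if $e^{\delta|x|}f$ is bounded for some $\delta>0$.

**Theorem 3.** *Let $f\ne0$ decay exponentially on $\mathbb R^n$. Let $P$ be admissible of degree $d\geq1$, with $\{P=0\}\subset Z(f)$. If $P(a+\cdot)$ has no terms of degree $d-1$, then it is homogeneous and divides a nonzero homogeneous harmonic polynomial.*

*In particular, every centrally symmetric subset of $Z(f)$ satisfies the conclusion of the conjecture. The conjecture therefore holds for all even and all odd $f$.*

**Theorem 4.** *If $f\neq0$ decays exponentially on $\mathbb R^2$, then $Z(f)$ lies in the union of a finite set and a system of concurrent lines at equal angles.*

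The full acoustic conjecture for $n\ge3$ is **not** proved here. The case left open has a component that is singular at $c$, with multiplicity smaller than its degree.

Theorems 1, 3 and 4 are proved in §§2–5, without microlocal analysis. Theorem 2 is proved in §6. Functions $f$ are real throughout.

## 2. Preliminaries

We use these standard facts (see [BCR, Theorem 4.5.1]).

* A proper algebraic subset of $\mathbb R^n$ has the form $\{P=0\}\cup V$, where $V$ is algebraic, $\dim V\le n-2$, and $P$ is admissible or constant. The polynomial $P$ is unique up to a scalar.
* A polynomial vanishing at the regular real zeros of an admissible $P$ is divisible by $P$.
* An irreducible admissible polynomial is irreducible over $\mathbb C$.

**Lemma 2.1** (Brelot–Choquet [BC]). *Every nonconstant real divisor of a nonzero homogeneous harmonic polynomial $Y$ is admissible.*

*Proof.* Otherwise $Y=NG$ with $N\ge0$ nonconstant. Then $\int_{S^{n-1}}Y\bar G=\int_{S^{n-1}} N|G|^2>0$. But $Y$ is orthogonal on the sphere to polynomials of lower degree. ∎

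Following Lin and Pinkus (see [AQ1]), put
$$Q_j(x)=\int|x-y|^{2j}f(y)\,dy .$$
If $f\ne0$ decays exponentially, these moments determine its spherical means. So $Z(f)$ is the common zero set of the polynomials $Q_j$, and they are not all zero.

Since $\Delta Q_j=2j(2j+n-2)Q_{j-1}$, the first nonzero $Q_j$ is harmonic. Let $P=P_d+P_{d-1}+\dots+P_0$ be admissible, written in homogeneous parts, with $d\geq 1$ and $\{P=0\}\subset Z(f)$. Then $P$ divides every $Q_j$. Taking top-degree parts, **$P_d$ divides a nonzero homogeneous harmonic polynomial**, and so is admissible.

## 3. The low-frequency expansion

Let $f$ and $P$ be as at the end of §2. We allow $f$ to be vector valued, with $Z(f)$ the intersection over its components. Put
$$S=\{P=0\},\qquad \Gamma=\{\theta\in S^{n-1}:P_d(\theta)=0,\ \nabla P_d(\theta)\ne0\}.$$
Consider the real solutions of $(\Delta+1)U=0$ given by
$$U^\varepsilon(x)=\int_{S^{n-1}}e^{ix\cdot\theta}\hat f(\varepsilon\theta)\,d\theta
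=\int f(y)\int_{S^{n-1}}e^{i(x-\varepsilon y)\cdot\theta}\,d\theta\,dy .$$
The inner integral depends only on $|x-\varepsilon y|$. Hence $U^\varepsilon=0$ on $\varepsilon S$.

The Taylor series of $\hat f$ at $0$ is nonzero. It gives an expansion, valid locally uniformly with all derivatives,
$$U^\varepsilon=\varepsilon^mU_m+\varepsilon^{m+1}U_{m+1}+\cdots,\qquad U_m\ne0 .$$
Let $b_s(r)=r^{1-n/2}J_{s+n/2-1}(r)$. By the Funk–Hecke formula, $U_k(r\theta)$ is a finite sum of terms $b_s(r)Y(\theta)$, where $Y$ is a spherical harmonic of degree $s\equiv k\pmod 2$. We identify spherical harmonics with homogeneous harmonic polynomials.

The function $b_s$ vanishes to order exactly $s$ at $0$, so the $b_s$ are linearly independent. They satisfy
$$r^{-1}b_s=\frac{b_{s-1}+b_{s+1}}{2s+n-2}\qquad(s\ge1).\tag{1}$$

**Lemma 3.1.** *Let $1\le j\le d$, and suppose that $P_{d-i}=0$ for $0<i<j$. Write $U_m=\sum b_lY_l$ and $U_{m+j}=\sum b_sW_s$. Then $Y_l=P_dG_l$ for polynomials $G_l$, and*
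$$\sum_s b_s(r)W_s(\theta)=r^{-j}\sum_l b_l(r)\,(P_{d-j}G_l)(\theta)\qquad(r>0,\ \theta\in\Gamma).\tag{2}$$

*Proof.* The set $\varepsilon S$ is defined by $P_d+\varepsilon^jP_{d-j}+O(\varepsilon^{j+1})=0$. Let $x=r\theta$ with $\theta\in\Gamma$, and let $\nu=\nabla P_d(x)/|\nabla P_d(x)|$. By the implicit function theorem, $\varepsilon S$ contains a point
$$x_\varepsilon=x-\varepsilon^j\frac{P_{d-j}(x)}{|\nabla P_d(x)|}\,\nu+O(\varepsilon^{j+1}).$$
Expand $U^\varepsilon(x_\varepsilon)=0$. The coefficient of $\varepsilon^m$ gives $U_m(x)=0$. So each $Y_l$ vanishes on $\Gamma$ and is divisible by $P_d$. The coefficient of $\varepsilon^{m+j}$ gives
$$U_{m+j}(x)=P_{d-j}(x)\,\partial_\nu U_m(x)/|\nabla P_d(x)| .$$
Substituting $U_m(x)=\sum b_l(r)r^{-l}P_d(x)G_l(x)$ gives (2). ∎

The case $j=1$ always applies. If $l$ is the least index with $Y_l\ne0$, then (1) and (2) give, on $\Gamma$,
$$W_s=0\quad(s<l-1),\qquad (2l+n-2)\,W_{l-1}=P_{d-1}G_l .\tag{3}$$

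### Proof of Theorem 3

Translate so that $a=0$. Suppose that $P$ is not homogeneous, and let $j\geq1$ be least with $P_{d-j}\ne0$. By hypothesis $j\ge2$. Put
$$v_l=P_{d-j}G_l,\qquad \Phi(r,\theta)=\sum_l b_l(r)v_l(\theta).$$
Then $\Phi\ne0$, each $v_l$ is homogeneous of degree $l-j$, and only indices $l\ge d\ge j$ occur.

By (1), $r^{-j}\Phi=\sum b_sA_s$, where $A_s$ is a linear combination of the $v_l$ with $l-j\le s$ and $l-j\equiv s\pmod2$. Inserting powers of $|x|^2$, we regard $A_s$ as a homogeneous polynomial of degree $s$. By (2),
$$A_s=W_s+P_dB_s,$$
with $B_s$ zero or homogeneous of degree $s-d$. For $|s-l|<j$ it follows that
$$\int_{S^{n-1}}A_sv_l=\int_{S^{n-1}}W_sv_l+\int_{S^{n-1}}(B_sP_{d-j})\,Y_l=0.\tag{4}$$
Indeed, $v_l$ has degree $l-j<s$, and $B_sP_{d-j}$ has degree $s-j<l$.

Give the span of the $b_s$ the inner product in which they are orthogonal, with $\|b_0\|=1$ and $\|b_s\|^2=(2s+n-2)^{-1}$ for $s\ge1$. Tensor it with the inner product of $L^2(S^{n-1})$. By (1), multiplication by $r^{-1}$ is symmetric on sums that do not involve $b_0$. This applies to $r^{-i}\Phi$ for $0\le i<j$.

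Choose $e\in\{0,1\}$ with $j+e$ even. Then
$$\|r^{-(j+e)/2}\Phi\|^2=\langle r^{-j}\Phi,\ r^{-e}\Phi\rangle .$$
The right side is a linear combination of the integrals (4) with $|s-l|=e<j$, so it vanishes. This contradicts $\Phi\ne0$. Hence $P=P_d$, which divides a homogeneous harmonic polynomial by §2.

Now let $\Sigma\subset Z(f)$ be symmetric about $a$. It lies in the symmetric algebraic set $Z(f)\cap(2a-Z(f))$. The polynomial $P$ of the hypersurface part of this set satisfies $P(a-x)=(-1)^dP(a+x)$. Thus either $P$ is constant or the first part applies. ∎

By Taylor's formula, the hypothesis of Theorem 3 holds at some point exactly when
$$P_{d-1}=a\cdot\nabla P_d\quad\text{for some }a\in\mathbb R^n.\tag{5}$$

### Proof of Theorem 4

Let $P$ define the one-dimensional part of $Z(f)$, which we may assume nonempty. Take $l$ as in (3). In the plane, every homogeneous harmonic polynomial of degree $l-1$ is a directional derivative of $Y_l$. So for some $a$,
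$$P_{d-1}G_l=a\cdot\nabla Y_l=(a\cdot\nabla P_d)\,G_l\quad\text{on }\Gamma .$$
The zeros of $Y_l$ on the circle are simple, so $G_l$ has no zero on $\Gamma$. Hence $P_d$ divides $P_{d-1}-a\cdot\nabla P_d$, which gives (5). By Theorem 3, $\{P=0\}$ lies in a harmonic cone. In the plane this is a system of concurrent lines at equal angles. ∎

## 4. Divergence-free harmonic fields vanishing on a cone

In this section and the next, $n=3$. Put
$$T_l(x)=|x|^{l-1}L_l'(x_3/|x|)\ e_3\times x .$$
This field is harmonic, homogeneous of degree $l$, and divergence free.

A function or vector field has *mode* $k\in\mathbb Z$ if pulling it back by the rotation through $\varphi$ about $e_3$ multiplies it by $e^{ik\varphi}$. A scalar spherical harmonic of degree $s$ and mode $k$ is a multiple of
$$(1-x_3^2)^{|k|/2}L_s^{(|k|)}(x_3)\,e^{ik\varphi}.$$
Call a field $Y$ *azimuthal* if $e_3\cdot Y=x\cdot Y=0$. Two observations will be used repeatedly:

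* An azimuthal divergence-free field has mode $0$.
* An azimuthal harmonic field of mode $0$, homogeneous of degree $l$, is a multiple of $T_l$.

The first follows from the formula for the divergence in cylindrical coordinates. The second holds because $(e_1+ie_2)\cdot Y$ is a scalar harmonic of mode $1$.

**Proposition 4.1.** *Let $Y\ne0$ be a divergence-free field whose components are complex homogeneous harmonic polynomials of degree $l$. Suppose that they are all divisible by a real irreducible polynomial $N$ of degree $D\ge2$. Then, after a rotation, $N$ is a multiple of $x_3^2-z_0^2|x|^2$ with $0<z_0<1$, and $Y$ is a multiple of $T_l$.*

The use of complex characteristic points to obstruct an overdetermined problem is in the spirit of Ebenfelt's work on the Pompeiu problem [Eb].

*Proof.* By Lemma 2.1, $N$ defines an irreducible curve $\mathcal C\subset\mathbb{CP}^2$. It is not a line. We examine each local branch of $\mathcal C$, using complex orthogonal changes of variables and coordinates $(z,w,h)$ in which
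$$x\cdot x=zw+h^2,\qquad \Delta=4\partial_z\partial_w+\partial_h^2 .$$

Given a branch, assign to each coordinate its order of vanishing along the branch as a weight. Let $H\ne0$ be a homogeneous harmonic polynomial of degree $l$ vanishing on $\mathcal C$, and let $H_0$ be its part of lowest weight. Then $H_0$ contains at least two monomials. If one of $\partial_z\partial_w$ and $\partial_h^2$ lowers weight more than the other, it annihilates $H_0$. If they lower weight equally, then $\Delta H_0=0$.

**Step 1: a point with $x\cdot x\ne0$.** Take the point to be $(0,0,1)$, and normalize $h=1$ on the branch. Let $z$ and $w$ have orders $a,b\ge1$. Then $\partial_z\partial_wH_0=0$, so
$$H_0=\alpha z^ph^{l-p}+\beta w^qh^{l-q},\qquad \alpha\beta\ne0,\quad ap=bq,\quad 1\le p,q\le l.\tag{6}$$

We claim that $a=b$. Otherwise assume $a>b$, so that $p<q$ in (6). Apply (6) to the nonzero components among $Y^z,Y^w,Y^h$. Denote their lowest weights by $\omega_z,\omega_w,\omega_h$. In the identity
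$$\partial_zY^z+\partial_wY^w+\partial_hY^h=0,$$
the lowest parts of the three terms are as follows. We omit powers of $h$, and $p,q,\alpha,\beta$ depend on the row.

| Term | Lowest part | Weight |
|---|---|---|
| $\partial_zY^z$ | $\alpha p\,z^{p-1}$ | $\omega_z-a$ |
| $\partial_wY^w$ | $\beta q\,w^{q-1}$, with $q\ge2$ | $\omega_w-b$ |
| $\partial_hY^h$ | $\alpha(l-p)z^p+\beta(l-q)w^q$, with $p<l$ | $\omega_h$ |

The parts of least weight must cancel. The first two rows cannot cancel each other, so the third has least weight. Its $z$-monomial must cancel against the first row, giving $\omega_z=\omega_h+a$.

By (6), $\omega_z\le bl$. Hence $\omega_h<bl$, so $q<l$ in the third row. Its $w$-monomial is therefore present and must cancel against the second row. This gives $\omega_w=\omega_h+b$. But $a$ divides both $\omega_w$ and $\omega_h$, contradicting $a>b$.

Thus $a=b$. Now $\alpha z^p+\beta w^p$ is the ordinary leading form of $H(z,w,1)$, and its linear factors are distinct. So the branch is smooth and $a=b=1$.

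**Step 2: a point with $x\cdot x=0$.** Take the point to be $(0,1,0)$, and normalize $w=1$. Let $h$ have order $a$ and $z$ have order $b$.

* If $b>2a$, then $\partial_z\partial_wH_0=0$. So $H_0$ consists of monomials $h^iw^{l-i}$ and $h^iz^{l-i}$. Distinct monomials of these types have distinct weights, so this case is impossible.

* If $b<2a$, then $\partial_h^2H_0=0$. So $H_0(z,1,h)=\alpha z^p+\beta hz^{q}$, with $\alpha\beta\neq0$ and $a=(p-q)b$. Substitute $h=z^{p-q}\eta$ in $H=0$ and divide by $z^p$. The implicit function theorem shows that $h$ is a holomorphic function of $z$ on the branch. Call such a branch *transversal*.

* If $b=2a$, then $H_0$ is harmonic, and the difference between the exponents of $z$ and $w$ is the same in all its monomials. So $H_0$ is a multiple of $z^k$ or $w^k$ times $r^{l-k}L_l^{(k)}(h/r)$, where $r^2=zw+h^2$. The zeros of $L_l^{(k)}$ are simple and lie in $(-1,1)$. Hence the nonzero roots of $H_0(\zeta,1,1)$ are simple and positive. Substituting $z=h^2\zeta$, the implicit function theorem shows that the branch is a graph $z=\gamma h^2+O(h^3)$ with $\gamma>0$. Call such a branch *tangent*.

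**Step 3: counting.** Let $g$ be the genus of the normalization of $\mathcal C$, and let $\mathcal K$ be its canonical bundle. For a local parametrization $x(t)\in\mathbb C^3\setminus0$, put
$$\sigma=(x\cdot x)(x'\cdot x')-(x\cdot x')^2 .$$
Replacing $x$ by $\phi(t)x$ multiplies $\sigma$ by $\phi^4$. So $\sigma\,dt^2$ is a holomorphic section of $\mathcal O(4)\otimes \mathcal K^2$, a bundle of degree $4D+4g-4$.

At the points of Step 1, $\sigma=z'w'\ne0$. At the centre of a transversal branch, with $t=z$, we have $\sigma=-1/4$. On a tangent branch, with $t=h$,
$$\sigma=-\gamma(\gamma+1)t^2+O(t^3),\qquad x\cdot x=(\gamma+1)t^2+O(t^3).$$
Let $\tau$ be the number of tangent branches. Since $x\cdot x$ has $2D$ zeros counted with multiplicity,
$$4D+4g-4=2\tau\le2D .$$
Therefore $D=2$ and $\tau=2$.

So $\mathcal C$ is a conic tangent to $\{x\cdot x=0\}$ at two points. These points are complex conjugates, so the line $\{\ell=0\}$ joining them is real. The polynomial $N$ is a linear combination of $x\cdot x$ and $\ell^2$. Since it is irreducible and changes sign, it has the stated form.

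**Step 4: the field.** Each mode of $Y$ satisfies the hypotheses or is zero, so assume that $Y$ has a single mode. The polynomials $e_3\cdot Y$ and $x\cdot Y$ are harmonic, since $\Delta(x\cdot Y)=2\operatorname{div}Y=0$. They have the same mode and degrees $l$ and $l+1$, and both vanish on the cone. Associated Legendre functions of the same order and consecutive degrees have no common zero in $(-1,1)$. So one of these two polynomials is zero.

Write $Y=NG$. On the cone, $\operatorname{div}Y=0$ gives $G\cdot\nabla N=0$, that is,
$$x_3\,(e_3\cdot G)=z_0^2\,(x\cdot G).$$
Hence the other polynomial is divisible by $N^2$, and it vanishes by Lemma 2.1. So $Y$ is azimuthal, and is a multiple of $T_l$. ∎

## 5. Proof of Theorem 1

For the converse, take $f=\chi(|x|^2)T_l$ with $\chi$ smooth and compactly supported. Then $\operatorname{div}f=0$, so $u_{tt}=\mu\Delta u$. At each time $u$ is a radial function times $T_l$, and hence vanishes on $C_l$.

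Now let $f\ne0$ be arbitrary. Put $c_p=\sqrt{\lambda+2\mu}$ and $c_s=\sqrt\mu$, so that $c_p>c_s$. Extend $u$ evenly in time.

**Step 1: $Z_{\rm el}(f)$ is algebraic.** The Fourier transform gives
$$u(t,x)=(2\pi)^{-3}\int_0^\infty\cos(\omega t)\,u_\omega(x)\,\omega^2d\omega,$$
where, with $\Pi_p=\theta\otimes\theta$ and $\Pi_s=I-\Pi_p$,
$$u_\omega(x)=\sum_{\alpha\in\{p,s\}}c_\alpha^{-3}\int_{S^2}e^{i\omega x\cdot\theta/c_\alpha}\,\Pi_\alpha\hat f(\omega\theta/c_\alpha)\,d\theta .$$
This is entire in $\omega$. Its Taylor coefficients are real polynomial fields in $x$, and $Z_{\rm el}(f)$ is their common zero set. Since $\Delta^*u_\omega=-\omega^2u_\omega$, the first nonzero coefficient $h$ satisfies $\Delta^*h=0$.

Write $Z_{\rm el}(f)=S\cup V$ as in §2, with $S=\{P=0\}$. We may assume $d=\deg P\ge1$.

**Step 2: $\operatorname{div}f=0$.** Both $\{P>0\}$ and $\{P<0\}$ are unbounded. Indeed, if one of them, $\Omega$, were bounded, then $h\in H_0^1(\Omega)$ would give
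$$\int_\Omega\mu|\nabla h|^2+(\lambda+\mu)(\operatorname{div}h)^2=0,$$
and so $h=0$.

The singular zeros of $P$ have dimension at most $1$, and cannot separate the exterior of a ball. Hence the regular part of $S$ is unbounded. Its intersection with the exterior of any ball is semialgebraic, and so has an unbounded connected component $S_0$.

The functions $\operatorname{div}u$ and $\operatorname{curl}u$ solve wave equations with speeds $c_p$ and $c_s$. Let $\operatorname{supp}f\subset\{|x|\le\rho\}$. By Huygens' principle, they are supported respectively in
$$\big||x|-c_p|t|\big|\le\rho\qquad\text{and}\qquad\big||x|-c_s|t|\big|\le\rho .$$
These sets are disjoint for $x$ outside a large ball. Choose $S_0$ outside that ball. On $\mathbb R\times S_0$,
$$0=u_{tt}=c_p^2\,\nabla\operatorname{div}u-c_s^2\operatorname{curl}\operatorname{curl}u,$$
so $\nabla\operatorname{div}u=0$ there. For each $t$, the function $\operatorname{div}u$ is thus constant on $S_0$. The constant is zero because $S_0$ is unbounded.

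The time Fourier transform of $\operatorname{div}u$ therefore solves a Helmholtz equation in $\mathbb R^3$ with zero Cauchy data on $S_0$. It vanishes identically. Hence $\operatorname{div}f=0$, $u_{tt}=\mu\Delta u$, and $Z_{\rm el}(f)=Z(f)$.

If $d=1$, then $S$ is a plane and we are done. Assume $d\ge2$. We use §3 with $j=1$. All the fields $U_k$ are divergence free.

**Step 3: the cone at infinity.** Suppose that $\nu\cdot x$ divides $P_d$, where $|\nu|=1$. Then $U_m$ vanishes on the plane $\nu^\perp$, so its components are odd across this plane. In $\operatorname{div}U_m=0$, the term $\partial_\nu(\nu\cdot U_m)$ is even and the remaining terms are odd. So this term vanishes, and $\nu\cdot U_m=0$.

If $P_d$ had two independent linear factors, $U_m$ would be parallel to a fixed vector. Being divergence free, it would be constant in that direction. This is impossible because $U_m\neq0$ tends to zero at infinity.

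Since $P_d$ is squarefree, it therefore has an irreducible factor $N$ of degree at least $2$. Let $l$ be as in (3). The lowest Taylor term of $U_m$ at $0$ is a nonzero multiple of $Y_l$, so $\operatorname{div}Y_l=0$. By Proposition 4.1, after rotating and multiplying $f$ by a constant,
$$Y_l=T_l=P_dG_l .$$
Thus $P_d$ divides $|x|^{l-1}L_l'(x_3/|x|)$. The set $\Gamma$ consists of $d$ circles of latitude, whose heights are distinct zeros of $L_l'$. The field $G_l$ is azimuthal, has mode $0$, and has no zero on $\Gamma$.

**Step 4: a fact about Legendre polynomials.** We claim that, for $2\le k\le d-1$, neither $L_l^{(k)}$ nor $L_{l-1}^{(k)}$ vanishes at all these $d$ heights.

Write $y_k=L_l^{(k)}$. The standard identities are
$$(1-z^2)y_{k+2}=2(k+1)z\,y_{k+1}-(l-k)(l+k+1)y_k,$$
$$L_{l-1}^{(k)}=z\,y_k-(l-k+1)y_{k-1}.\tag{7}$$
At a zero of $y_1$ we have $y_2\ne0$. The first identity gives $(1-z^2)^{k-2}y_k=B_k(z)y_2$ there, where
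$$B_1=0,\qquad B_2=1,\qquad B_{k+2}=2(k+1)zB_{k+1}-(l-k)(l+k+1)(1-z^2)B_k .$$
For $k\ge2$ we have $\deg B_k\le k-2$ and $B_k(1)>0$. By (7), at the same points,
$$(1-z^2)^{k-2}L_{l-1}^{(k)}=\big[zB_k-(l-k+1)(1-z^2)B_{k-1}\big]\,y_2 .$$
The bracket has degree at most $k-1$ and is nonzero at $z=1$. Both it and $B_k$ have fewer than $d$ roots, which proves the claim.

**Step 5: the subleading term is a translation.** Put $W=(2l+1)W_{l-1}$, and denote modes by superscripts. By (3),
$$W^k=P_{d-1}^k\,G_l\quad\text{on }\Gamma .\tag{8}$$
Only modes $|k|\le d-1$ occur in $P_{d-1}$.

For $k\ne0$, the field $W^k$ is divergence free. To see this, consider the least $s$, if any, with $W_s^k\ne0$. This field is a multiple of the lowest Taylor term of $U_{m+1}^k$, so it is divergence free. If $s<l-1$, it is divisible by $N$ by (3). Proposition 4.1 would then force $k=0$. Hence $W^k$ is either zero or a multiple of that lowest term.

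For $k\neq0$, therefore, $e_3\cdot W^k$ and $x\cdot W^k$ are harmonics of mode $k$ and degrees $l-1$ and $l$. By (8) they vanish on $\Gamma$. We treat the modes in turn.

* **$2\le|k|\le d-1$.** Both harmonics vanish by Step 4. So $W^k$ is azimuthal and divergence free, and hence zero.

* **$k=\pm1$.** By (7), $L_{l-1}'=-lL_l\ne0$ at the zeros of $L_l'$. So $e_3\cdot W^k=0$. The field $F=(\partial_1\pm i\partial_2)T_l$ is divergence free, has mode $k$, and satisfies
$$e_3\cdot F=0,\qquad x\cdot F=-(e_1\pm ie_2)\cdot T_l\ne0 .$$
Scalar harmonics of degree $l$ and mode $k$ form a one-dimensional space. So subtracting a multiple of $F$ from $W^k$ leaves an azimuthal divergence-free field of mode $k$, which is zero. Thus $W^k$ is a multiple of $F$.

* **$k=0$.** The azimuthal part of $W^0$ is its odd part under reflection in a plane containing the axis, so it is harmonic. It is therefore a multiple of $T_{l-1}$, as is the nonzero field $\partial_3T_l$. By (8), $W^0$ equals its azimuthal part on $\Gamma$.

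Summing (8) over $|k|\le d-1$ and taking real parts, we obtain $a\in\mathbb R^3$ with
$$P_{d-1}G_l=(a\cdot\nabla)T_l=(a\cdot\nabla P_d)\,G_l\quad\text{on }\Gamma .$$
So $P_d$ divides $P_{d-1}-a\cdot\nabla P_d$, and (5) holds. Apply Theorem 3 to a nonzero component of $f$. It shows that $S$ is a translate of $\{P_d=0\}\subset C_l$. ∎

## 6. Proof of Theorem 2

Let $K=\operatorname{supp}f$, $S=\{P=0\}$ and $d=\deg P$. Put $R(x)=\max_{y\in K}|x-y|$, and let $\Theta(x)$ be the set of points of $K$ at which the maximum is attained. Extremal points of the support were used in [AQ1, AK, Ag]. The new point here is that they control all the complex intersections of a line with $S$.

We use three known results. Here $WF_A$ denotes the analytic wave front set.

**(A)** [Hö, Theorem 8.5.6]. If $y\in\Theta(x)$, then $(y,\pm(y-x))\in WF_A(f)$.

**(B)** [Sj, §6]. Let $\eta\neq0$. Let $\phi(z,y',\eta')$ be analytic near $(y,y,\eta)$, with $\phi=0$ and $\nabla_z\phi=\eta'$ at $z=y'$. Assume $\operatorname{Im}\phi\ge C|z-y'|^2$ for real arguments, with $C>0$. Let $\chi$ be a cutoff with small support, equal to $1$ near $y$. If $\int e^{i\kappa\phi}\chi f\,dz$ decays exponentially as $\kappa\to+\infty$, uniformly for real $(y',\eta')$ near $(y,\eta)$, then $(y,-\eta)\notin WF_A(f)$.

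**(C)** The mirror point theorem ([AQ1]; stated in $\mathbb R^n$ in [Ag, §7]). Let $a$ be a regular point of $S$, and let $y\in K$ be a local extremum of $|\cdot-a|$ on $K$. Then the reflection of $y$ in the tangent hyperplane to $S$ at $a$ belongs to $K$.

We also need an elementary estimate. Let $y\in\Theta(a_0)$, $s>0$ and $a_s=a_0+s(a_0-y)$. For $y'\in K$ we have $2(y'-y)\cdot(y-a_0)\le-|y'-y|^2$. Hence $|y'-a_s|^2\le|y-a_s|^2-s|y'-y|^2$. It follows that
$$s|y'-y|^2\le-2(x-a_s)\cdot(y'-y)\qquad\text{whenever }y'\in\Theta(x).\tag{9}$$
In particular, $|y'-y|\le2|x-a_s|/s$.

**Proposition 6.1.** *For every $x\in\mathbb R^n$ and $y\in\Theta(x)$, there are $t_1,\dots,t_d\in[0,1]$ such that*
$$P\big(x+t(y-x)\big)=P_d(y-x)\prod_{j=1}^d(t-t_j).\tag{10}$$

*Proof.* The assertion is preserved under limits of $(x,y)$. By (9), it suffices to prove it for almost every $x$.

The function $\frac12(R^2-|x|^2)=\max_{y\in K}(\frac12|y|^2-x\cdot y)$ is convex. By Alexandrov's theorem, for almost every $x$ the farthest point $y$ is unique, and $X(x)=x-y=\nabla(R^2/2)$ is differentiable with symmetric derivative $M\ge I$. Also $|X(x)-X(x')|\ge|x-x'|$, so $X$ pulls null sets back to null sets. Hence, for almost every $x$, the polynomial
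$$p_x(t)=P(x-tX(x))$$
has degree $d$. We show that it has no root outside $[0,1]$.

*Simple real roots.* Suppose that $t\in\mathbb R\setminus[0,1]$ is a simple root. Then $a=x+t(y-x)$ is a regular point of $S$, and $y-a$ is not tangent to $S$. The sphere centred at $a$ through $y$ meets $K$ only at $y$, which is a farthest or a nearest point. The mirror image of $y$ is another point of this sphere. This contradicts (C).

*Simple nonreal roots.* Put $\eta=y-x$, and suppose that $P(y+\tau\eta)$ has a simple nonreal root. By conjugation we may take $\operatorname{Im}\tau>0$. The root extends to an analytic function $\tau(y',\eta')$ with $P(y'+\tau\eta')=0$. With complex bilinear squares, put
$$\phi=\eta'\cdot(z-y')-\frac{(z-y')^2}{2\tau}=-\frac{(z-y'-\tau\eta')^2}{2\tau}+\frac{\tau\,\eta'^2}{2}.$$
This phase satisfies the hypotheses of (B). Since $P$ divides every $Q_j$,
$$\int e^{\beta(z-\zeta)^2}f(z)\,dz=\sum_j\frac{\beta^j}{j!}Q_j(\zeta)=0$$
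for all $\beta\in\mathbb C$ and all complex zeros $\zeta$ of $P$. Thus $\int e^{i\kappa\phi}f\,dz=0$. Inserting $\chi$ makes an exponentially small error. So (B) contradicts (A).

*Multiple roots.* Suppose that $p_x$ has a multiple root outside $[0,1]$ for a set of $x$ of positive measure. A root of multiplicity $e$ is a simple zero of $\partial_t^{e-1}P(x-tX)$. So these roots are values of countably many local analytic functions $\tau(x,X)$.

Partition the complex zero set of $P$ into its regular part and finitely many complex submanifolds of $\mathbb C^n$ of codimension at least $2$. There are then a set $E$ of positive measure, one function $\tau$, and one of these manifolds $\mathcal M$ with the following property. For $x\in E$, the number $\tau(x,X(x))$ is a multiple root outside $[0,1]$, and
$$a(x):=x-\tau(x,X(x))\,X(x)\in\mathcal M .$$

Fix a density point $x\in E$ at which $X$ is differentiable. There is a nonzero complex vector $\xi$, conormal to $\mathcal M$ at $a(x)$, with $\xi\cdot X=0$. On the regular part take $\xi=\nabla P$, using that the root is multiple. Otherwise use that the conormal space has dimension at least $2$.

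Differentiating along $E$ gives, for every $v\in\mathbb R^n$,
$$0=\xi\cdot\big[(I-\tau M)v-d\tau(v)X\big]=\xi\cdot(I-\tau M)v .$$
But $I-\tau M$ is invertible, since $M\ge I$ and $\tau\notin[0,1]$. This is a contradiction. ∎

At a regular point $a\in S$, let $\nu=\nabla P/|\nabla P|$, and let $e(a)$ be the tangential part of $\nabla\log|\nabla P|$. Thus $v\cdot e(a)=D^2P(v,\nu)/|\nabla P|$ for tangent $v$.

**Proposition 6.2.** *If $a\in S$ is regular and $y\in\Theta(a)$, then*
$$(a-y)\cdot e(a)\ge d-1.\tag{11}$$

*Proof.* Put $v=y-a$.

**Case 1: $v$ is not tangent.** Write $v=v_0+\beta\nu$, with $v_0$ tangent and $\beta\ne0$. By (C), the point $a+v_0-\beta\nu$ also belongs to $\Theta(a)$. By (10), each of the polynomials $P(a+t(v_0\pm\beta\nu))$ has a simple root at $0$ and $d-1$ roots in $(0,1]$. Summing the reciprocals of the latter gives
$$\mp\frac{D^2P(v_0\pm\beta\nu,\ v_0\pm\beta\nu)}{2\beta|\nabla P|}\ge d-1 .$$
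The average of these two inequalities is (11).

**Case 2: $v$ is tangent.** We first show that *the line $a+\mathbb Rv$ lies in $S$*.

Fix $\delta>0$. For small $s>0$, the polynomial $P$ has opposite signs at the points $x_\pm=a-sv\pm\delta s\nu$. By (9), their farthest points $y_\pm$ lie within $2\delta$ of $y$. By (10) at $t=0$, the numbers $P_d(y_\pm-x_\pm)$ have opposite signs. Letting $s\to0$ and then $\delta\to0$ gives $P_d(v)=0$. Now (10) shows that the line lies in $S$.

By continuity it suffices to prove (11) at $a-sv$ for small $s>0$. Rename this point $a$, and put $v=y-a$ again. Then (9) holds with $a_s=a$.

If $a$ is a limit of points of $S$ having a farthest point in a non-tangent direction, then (11) follows from Case 1 and (9). So assume that it is not. By what we just proved, every line from a point of $S$ near $a$ to one of its farthest points lies in $S$.

Put $g(t)=\nabla P(a+tv)$. Given $z\in\mathbb R^n$, take $x_\varepsilon=a+\varepsilon z+o(\varepsilon)$ and $y_\varepsilon\in\Theta(x_\varepsilon)$. By (9), along a subsequence $(y_\varepsilon-y)/\varepsilon\to z-w$, where $z\cdot w\ge|z|^2$. Hence
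$$\varepsilon^{-1}P\big(x_\varepsilon+t(y_\varepsilon-x_\varepsilon)\big)\longrightarrow g(t)\cdot(z-tw).\tag{12}$$

For $z=\nu$, the limit is nonzero at $t=0$. By (10), it has degree $d$ and all its roots lie in $(0,1]$. So $g$ has degree $d-1$, and any complex zero of the vector $g$ lies in $(0,1]$.

For $z\perp\nu$ we can choose $x_\varepsilon\in S$, and then the limit in (12) is zero. Let $F$ be the span of the coefficients of $g$, and let $F'=F\cap\nu^\perp$. For $z\in F'$, let $Az$ be the orthogonal projection of $w$ onto $F$. Then
$$g(t)\cdot z=t\,g(t)\cdot Az .\tag{13}$$
This identity determines $Az$, so $A$ is linear. After complexification, (13) still holds, and $\operatorname{Re}(\bar z\cdot Az)\ge|z|^2$ on $F'\otimes\mathbb C$.

Consider the scalar polynomial $\gamma(t)=g(t)\cdot\nu$, which is nonzero at $0$. It has degree $d-1$. Otherwise the leading coefficient $z$ of $g$ would lie in $F'$, and the coefficient of $t^d$ in (13) would give $z\cdot Az=0$.

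Every root $t_0$ of $\gamma$ satisfies $\operatorname{Re}(1/t_0)\ge1$. If $g(t_0)=0$, this was shown above. Otherwise take $z=\overline{g(t_0)}\in F'\otimes\mathbb C$ in (13), which gives $|z|^2=t_0\,\bar z\cdot Az$.

Summing over the roots of $\gamma$,
$$-v\cdot e(a)=-\gamma'(0)/\gamma(0)=\sum 1/t_0\ge d-1 .\qquad∎$$

**End of the proof of Theorem 2.** The centre $c$ of the smallest ball containing $K$ lies in the convex hull of $\Theta(c)$. So no vector has positive inner product with $c-y$ for every $y\in\Theta(c)$.

If $P(c)\ne0$, then (10) gives
$$(c-y)\cdot\frac{\nabla P(c)}{P(c)}=\sum_j\frac1{t_j}\ge d\qquad\text{for every }y\in\Theta(c),$$
which is impossible. So $P(c)=0$. If $d\ge2$ and $\nabla P(c)\ne0$, then (11) gives the same contradiction. ∎
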